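\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}

\begin{document}

\title{Results from acoustic distance data:\\ did the Universe accelerate more than once?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single instant of accelerated expansion forces a minimal dark energy density at all other times. We use this to constrain the sign of the deceleration parameter $q$ at every redshift in a range, with no parametrization of the equation of state $w_{\rm x}$ and no lower limit on the duration of an episode. For a flat universe, with DESI DR2 and Planck data, we obtain the following. (a) If $w_{\rm x}\geq-1$, then $q>0$ at every $z\in[1,4]$, at more than $5\sigma$ for the whole interval at once. (b) If $|w_{\rm x}|\leq1$, the same holds on $[1,30]$. (c) A total equation of state $w_{\rm t}\leq-1$ anywhere in $[1.3,1.53]$ is excluded at more than $5\sigma$ if $-3\leq w_{\rm x}\leq1$. For smooth dark energy in the matter era we also prove two optimal bounds on linear growth. (d) If $|w_{\rm x}|\leq1$, one accelerating instant multiplies the final amplitude by at most $0.8436$. (e) If only $w_{\rm x}\leq1$ is assumed, a total of $L$ accelerating e-folds multiplies it by at most $e^{-L/5}$. The second accelerated epoch recently suggested by Hubble parameter data is therefore ruled out unless dark energy is phantom.
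\end{abstract}

\section{Introduction}

Supernovae, the cosmic microwave background (CMB) and baryon acoustic oscillations (BAO) all point to an expansion that began to speed up at $z\approx0.7$ \citep{Riess98,Perlmutter99,Planck18,DESI25}. In $\Lambda$CDM this happens only once after inflation, and it is a coincidence that it happens now. The coincidence would be milder if dark energy oscillated and acceleration recurred \citep{Dodelson00,Griest02}. Recently \citet{Yang25} applied the Lagrange mean value theorem to pairs of $H(z)$ measurements. He reported $q<0$ at some point of $(1.3,1.53)$ at $1.9\sigma$, and a total equation of state (EoS) $w_{\rm t}<-1$ at some point of $(1.43,1.53)$ at $1.6\sigma$. He read this as a second accelerated epoch within $1.037<z<1.944$, and so as a sign of oscillating dark energy. These significances are local ones, as \citet{Bochner26} noted.

A mean value argument shows that $q$ has a given sign \emph{somewhere} in an interval. The same is true of the tests of \citet{Herold26}, who find acceleration somewhere in $z\leq0.934$ at up to $4.1\sigma$ from BAO alone, without assuming a theory of gravity. To decide whether acceleration recurred, one needs the sign of $q$ \emph{everywhere} in an interval. The closest earlier work on this question is that of \citet{Linder06,Linder10}. For two families of step functions $w_{\rm x}(a)$, \citet{Linder10} found that an accelerated epoch at $z>2$ lasts less than $0.05$ e-folds if growth is to change by less than 10\%. A region of parameters at $z<2.7$ survived, which he regarded as doubtful in view of the CMB distance. He also found numerically that his marginally accelerating model loses about 15\% of its growth. Binned reconstructions \citep{Gomez21,Moss21} limit the dark energy density at high redshift, but within a chosen finite basis.

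Here we treat all histories at once. We show that the two-step shape considered by Linder is extremal, compute its cost in distance and in growth exactly, and derive the optimal replacement for his duration limit when $w_{\rm x}$ has no lower bound. Our use of the data builds on two known ideas: the null energy condition (NEC) gives one-sided limits on acoustic distances \citep{Lewis24}, and the distance between the BAO redshifts and last scattering is a probe of the matter era \citep{Weiner26}. To our knowledge, the pointwise exclusion and the growth inequalities below are new.

Section 2 lists the data and derives the bounds. Section 3 applies them. Section 4 collects the conclusions and their limitations.

\section{Acoustic data and methodology}

We first fix the inputs. We then find the smallest dark energy history that can accelerate at a given time, and work out its effect on distances and on growth.

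\subsection{Acoustic data}

The inputs are listed in Table~\ref{tab:data}. The CMB values were obtained without a model of the late Universe \citep{Lemos23}. As usual, each BAO datum is taken as a measurement at its effective redshift, here $z_1=0.934$ and $z_2=1.321$.

\begin{table}[ht]
\centering
\caption{Input data with $1\sigma$ errors; $r_{\rm d}$ is the sound horizon at the drag epoch.}
\label{tab:data}
\begin{tabular}{lll}
\hline
Quantity & Value & Reference\\
\hline
$\omega_{\rm b}$ & $0.02223\pm0.00015$ & \citet{Lemos23}\\
$\omega_{\rm c}$ & $0.1192\pm0.0013$ & \citet{Lemos23}\\
$100\,\theta_*$ & $1.04103\pm0.00026$ & \citet{Lemos23}\\
$d_1=D_{\rm M}(z_1)/r_{\rm d}$ & $21.576\pm0.152$ & \citet{DESI25}\\
$d_2=D_{\rm H}(z_2)/r_{\rm d}$ & $14.176\pm0.221$ & \citet{DESI25}\\
\hline
\end{tabular}
\end{table}

Let $\omega_{\rm bc}=\omega_{\rm b}+\omega_{\rm c}$ and $H_{\rm m}=100\sqrt{\omega_{\rm bc}}$ km s$^{-1}$Mpc$^{-1}$. The fit $r_{\rm d}=55.154\,\omega_{\rm bc}^{-0.25351}\omega_{\rm b}^{-0.12807}$ Mpc \citep{Aubourg15} gives $r_{\rm d}=147.44$ Mpc. With $r_*/r_{\rm d}=0.9819$ \citep{Planck18} we have
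\begin{equation}\label{eq:U}
U\equiv\frac{c}{r_{\rm d}H_{\rm m}}=54.067\pm0.16,\qquad
d_*\equiv\frac{D_{\rm M}(z_*)}{r_{\rm d}}=\frac{r_*}{r_{\rm d}\theta_*}=94.32\pm0.10 .
\end{equation}
For $U$ the errors from $\omega_{\rm b}$ and $\omega_{\rm c}$ are added linearly, which covers any correlation between them. We take $z_*=1090$, and $a_{\rm eq}=4.182\times10^{-5}/\omega_{\rm bc}=2.957\times10^{-4}$ for matter--radiation equality. The error assigned to $d_*$ is four times that due to $\theta_*$, to allow for the weak parameter dependence of $r_*/r_{\rm d}$, $z_*$ and $a_{\rm eq}$. We treat $U$, $d_*$, $d_1$ and $d_2$ as independent Gaussian variables.

\subsection{Methodology: the minimal history}

We assume general relativity and a flat Friedmann metric. The contents are pressureless matter $\rho_{\rm m}$ (baryons and cold dark matter), radiation $\rho_{\rm r}$, and dark energy $\rho_{\rm x}\geq0$, each separately conserved. The pressure $p_{\rm x}$ is any piecewise continuous function of time, and at a jump $q$ stands for either one-sided limit. Put $N=\ln a$, $'=d/dN$, $y=\rho_{\rm x}/\rho_{\rm m}$ and $\epsilon=\rho_{\rm r}/\rho_{\rm m}=a_{\rm eq}/a$. Then
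\begin{equation}\label{eq:fried}
H^2=H_{\rm m}^2a^{-3}(1+\epsilon+y),\qquad y'=-\frac{3p_{\rm x}}{\rho_{\rm m}},\qquad
q=\frac{1+2\epsilon+y-y'}{2(1+\epsilon+y)} .
\end{equation}
We restrict only the range of the EoS:
\begin{equation}\label{eq:range}
-W\rho_{\rm x}\leq p_{\rm x}\leq w_+\rho_{\rm x},\qquad\text{that is,}\qquad -3w_+y\leq y'\leq3Wy ,
\end{equation}
with $W>1/3$ and $w_+>0$. The NEC is the left inequality with $W=1$. The dominant energy condition (DEC) is $W=w_+=1$; it holds for any number of canonical scalar fields with a non-negative potential. The extra density that neutrinos acquire from their mass also obeys the DEC, so we count it in $\rho_{\rm x}$.

Suppose that $q\leq0$ at one instant $N_c$. By Eqs.~\eqref{eq:fried} and \eqref{eq:range}, $1+y\leq y'\leq3Wy$ there. If $q\leq-1$, which means $w_{\rm t}\leq-1$, we get $3+3y\leq3Wy$ instead. Hence $y(N_c)\geq y_c$, where
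\begin{equation}\label{eq:yc}
y_c=\frac{1}{3W-1}\quad(q\leq0),\qquad\qquad y_c=\frac1{W-1}\quad(q\leq-1,\ W>1).
\end{equation}
By Eq.~\eqref{eq:range}, $ye^{-3WN}$ never increases and $ye^{3w_+N}$ never decreases. Therefore
\begin{equation}\label{eq:cusp}
y(N)\geq\bar y(N)\equiv y_c\times
\begin{cases}e^{3W(N-N_c)},&N\leq N_c,\\ e^{-3w_+(N-N_c)},&N\geq N_c.\end{cases}
\end{equation}
We call $\bar y$ the minimal history. It has $w_{\rm x}=-W$ before $N_c$ and $w_{\rm x}=w_+$ afterwards. Without radiation it reaches the stated value of $q$ at $N_c$, so Eq.~\eqref{eq:cusp} is optimal. Each half of Eq.~\eqref{eq:cusp} uses only one half of Eq.~\eqref{eq:range}. The duration of the episode does not enter.

\subsection{Methodology: distances}

Define $h(y)=1-(1+y)^{-1/2}$. We measure how far the distance from $z_1$ to last scattering, and the Hubble distance at $z_2$, fall short of their values without dark energy:
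\begin{align}
B&\equiv\int_{N_*}^{N_1}\!e^{N/2}\Big[\frac1{\sqrt{1+\epsilon}}-\frac1{\sqrt{1+\epsilon+y}}\Big]dN
=2\sqrt{a_1+a_{\rm eq}}-2\sqrt{a_*+a_{\rm eq}}-\frac{d_*-d_1}{U},\label{eq:B}\\
b&\equiv h\Big(\frac{y}{1+\epsilon}\Big)\Big|_{z_2}=1-(1+z_2)^{3/2}\sqrt{1+\epsilon(z_2)}\;\frac{d_2}{U}.\label{eq:b}
\end{align}
The data give
\begin{equation}\label{eq:obs}
B=1.36892-1.34544=0.02348\pm0.00521,\qquad b=0.0726\pm0.0147 .
\end{equation}

The function $h$ is increasing and concave, with $h(0)=0$ and $h\leq y/2$. So if $y\geq\tilde y\geq0$, the bracket in Eq.~\eqref{eq:B} is at least
\[
(1+\epsilon)^{-1/2}h\Big(\frac{\tilde y}{1+\epsilon}\Big)\geq(1+\epsilon)^{-3/2}h(\tilde y)\geq h(\tilde y)-\tfrac34\epsilon\tilde y .
\]
It follows that
\begin{equation}\label{eq:Blow}
B\geq\int_{-\infty}^{N_1}e^{N/2}h(\tilde y)\,dN-E,\qquad
E=\frac34a_{\rm eq}\int_{-\infty}^{N_1}e^{-N/2}\tilde y\,dN+\frac12\int_{-\infty}^{N_*}e^{N/2}\tilde y\,dN .
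\end{equation}
To evaluate the first integral we expand $h(y)=\sum_{n\geq1}t_ny^n$, with $t_n=(-1)^{n+1}\binom{2n}{n}4^{-n}$, and define
\begin{equation}\label{eq:F}
F(y)=\int_{-\infty}^0e^{u/2}h(ye^{3u})\,du=\sum_{n\geq1}\frac{t_ny^n}{3n+\frac12},\qquad
K(s)=\int_0^se^{u/2}h\big(\tfrac12e^{-3u}\big)\,du .
\end{equation}
For $y\leq1/2$ the series alternates with decreasing terms, and $F(\frac12)=0.06011$. Likewise $K(\infty)=\sum t_n2^{-n}/(3n-\frac12)=0.08645$, and $h\leq y/2$ gives $K(s)\geq K(\infty)-\frac1{10}e^{-5s/2}$.

\subsection{Methodology: growth}

In this subsection only, we neglect radiation and assume that dark energy does not cluster on the scales of interest. We also assume that $y\to0$ as $N\to-\infty$, and that $\Omega_{\rm x}=1-\Omega_{\rm m}$ is integrable there. The linear density contrast obeys $\delta''+(1-q)\delta'=\frac32\Omega_{\rm m}\delta$. Put
\[
g=\sqrt{\Omega_{\rm m}}=(1+y)^{-1/2},\qquad D=\frac{\delta}{a},\qquad P=\frac{\delta'}{ag}.
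\]
Since $g'/g=q-\frac12$, the growth equation becomes
\begin{equation}\label{eq:sys}
D'=gP-D,\qquad P'=\tfrac32(gD-P).
\end{equation}
We take the growing mode, for which $D,P\to1$ as $N\to-\infty$. Without dark energy $D=P=1$ at all times. The off-diagonal coefficients in Eq.~\eqref{eq:sys} are non-negative, so $D$ and $P$ stay positive.

The same sign property gives a standard comparison principle. Let $g\leq\tilde g$, and put $X=\mu\tilde D-D$ and $Y=\mu\tilde P-P$ for a constant $\mu>0$. Then
\begin{equation}\label{eq:comp}
X'=gY-X+\mu(\tilde g-g)\tilde P,\qquad Y'=\tfrac32\big[gX-Y+\mu(\tilde g-g)\tilde D\big].
\end{equation}
The sources are non-negative, so $X,Y\geq0$ at one time implies $X,Y\geq0$ later. If $g\leq\tilde g$ at all times, any $\mu>1$ works at early times. Letting $\mu\to1$ gives $D\leq\tilde D$ and $P\leq\tilde P$.

\paragraph{A two-sided sum rule.}
Define the growth amplitude $G=[(3D^2+2P^2)/5]^{1/2}$. We claim that, for every history,
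\begin{equation}\label{eq:sum}
\exp\Big[-\frac65\int_{-\infty}^N\big(1-\sqrt{\Omega_{\rm m}}\big)dN\Big]\leq G(N)\leq
\exp\Big[-\frac35\int_{-\infty}^N\Omega_{\rm x}\,dN\Big].
\end{equation}
The right-hand side is the approximate growth formula of \citet{Doran01}. Equation~\eqref{eq:sum} turns it into an exact bound, and the two sides agree to first order in $\Omega_{\rm x}$.

For the upper bound, Eq.~\eqref{eq:sys} gives $5(G^2)'=-6(D^2+P^2-2gDP)$. Expanding the squares shows that
\[
5(D^2+P^2-2gDP)=(1-g^2)(3D^2+2P^2)+2(D-gP)^2+3(P-gD)^2\geq5\,\Omega_{\rm x}G^2 .
\]
Hence $(\ln G)'\leq-\frac35\Omega_{\rm x}$. For the lower bound, $G\geq D^{3/5}P^{2/5}$ by the inequality of arithmetic and geometric means, and
\[
\big(\ln D^{3/5}P^{2/5}\big)'=\frac35\Big[g\Big(\frac PD+\frac DP\Big)-2\Big]\geq-\frac65(1-g).
\]
Integration proves Eq.~\eqref{eq:sum}.

\paragraph{The cost of one instant.}
For constant $w_{\rm x}=-\kappa<0$ the growing mode is hypergeometric \citep{Silveira94}. In our variables it is $D=\Phi_\kappa(y)$, $P=\Psi_\kappa(y)$, where
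\begin{equation}\label{eq:hyp}
\Phi_\kappa={}_2F_1\Big(\frac1{3\kappa},\frac12+\frac1{2\kappa};1+\frac5{6\kappa};-y\Big),\qquad
\Psi_\kappa={}_2F_1\Big(\frac1{2\kappa},\frac12+\frac1{3\kappa};1+\frac5{6\kappa};-y\Big).
\end{equation}
The second formula follows from $P=(D+D')/g$ and Euler's transformation. We claim that every history obeying Eq.~\eqref{eq:range}, with $q\leq0$ at some instant, satisfies $D\leq\bar D$ and $P\leq\bar P$ at all times, where the bars refer to the minimal history, and that
\begin{equation}\label{eq:S}
\lim_{N\to\infty}\bar D=\lim_{N\to\infty}\bar P=S\equiv\tfrac35\,\Phi_W(y_c)\,\Phi_{w_+}(y_c)+\tfrac25\,\Psi_W(y_c)\,\Psi_{w_+}(y_c).
\end{equation}

The inequalities follow from Eqs.~\eqref{eq:cusp} and \eqref{eq:comp}. To find the limit, note that $\bar D=\Phi_W(y_c)$ and $\bar P=\Psi_W(y_c)$ at $N_c$. For $N>N_c$ the functions $\Phi=\Phi_{w_+}(\bar y)$ and $\Psi=\Psi_{w_+}(\bar y)$ solve Eq.~\eqref{eq:sys} with time reversed, so $\Phi'=\Phi-g\Psi$ and $\Psi'=\frac32(\Psi-g\Phi)$. Direct differentiation then gives $(3\bar D\Phi+2\bar P\Psi)'=0$. As $N\to\infty$ we have $\Phi,\Psi\to1$. Also $\bar D-\bar P\to0$, because
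\[
(\bar D-\bar P)'=-\tfrac52(\bar D-\bar P)+(1-g)\big(\tfrac32\bar D-\bar P\big)
\]
and $\bar D,\bar P$ are bounded by Eq.~\eqref{eq:sum}. This proves Eq.~\eqref{eq:S}.

The constant $S$ does not depend on $N_c$, and it is optimal because the minimal history attains it. Under the DEC, $y_c=\frac12$, $\Phi_1(\frac12)=0.92561$ and $\Psi_1(\frac12)=0.90760$, so
\begin{equation}\label{eq:Snum}
S=0.84355\ldots
\end{equation}
Linder's numerical loss of about 15\% is thus the least that any such dark energy can produce.

\paragraph{The cost of a given duration.}
Now drop the lower limit on $w_{\rm x}$ and keep only $p_{\rm x}\leq w_+\rho_{\rm x}$. Let $L$ be the total number of e-folds before $N$ during which $q\leq0$, in any number of episodes. We claim that
\begin{equation}\label{eq:L}
L\leq\ln\frac1{\Omega_{\rm m}(N)}+5w_+\ln\frac1{G(N)},
\end{equation}
and that the constant 5 cannot be lowered. Indeed, by Eq.~\eqref{eq:fried}, $[\ln(1+y)]'=1-2q$. This is at least $1$ where $q\leq0$, and at least $-3w_+\Omega_{\rm x}$ everywhere. Integrating gives $L\leq\ln(1+y)+3w_+\int\Omega_{\rm x}dN$, and the upper bound in Eq.~\eqref{eq:sum} gives Eq.~\eqref{eq:L}.

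To show optimality, consider an episode that starts from a small value $y=\eta$, has $q=0$ for $\ell$ e-folds, and then returns to $y=\eta$ with $w_{\rm x}=w_+$. Using $\int_0^yh(t)\,dt/t=2\ln[(1+\sqrt{1+y})/2]$, we find as $\eta\to0$
\begin{equation}\label{eq:episode}
\int(1-g)\,dN\to\ell-2+2e^{-\ell/2}+\frac2{3w_+}\ln\frac{1+e^{\ell/2}}2=\frac{\ell}{6w_+}+O(\ell^2).
\end{equation}
Join $n$ such episodes with $\ell=L/n$. Take $w_{\rm x}=-1$ before the first and $w_{\rm x}=w_+$ after the last, which adds only $O(\eta)$ to the integral. The lower bound in Eq.~\eqref{eq:sum} then gives $G(\infty)\geq\exp[-L/(5w_+)-O(L^2/n)]$ in the limit $\eta\to0$, while $\Omega_{\rm m}(\infty)=1$. Equality in Eq.~\eqref{eq:L} is approached as $n\to\infty$.

\section{Applications}

We now test the hypothesis that $q(z_c)\leq0$ for at least one $z_c\in[1,30]$. Let $\lambda$ be $\rho_{\rm x}(z_1)$ divided by the present matter density. Under the NEC, $\rho_{\rm x}$ never increases with time. So $y\leq\lambda a^3$ for $z\leq z_1$, and $y\geq\lambda a^3$ for $z\geq z_1$. We split the hypothesis into the four cases of Table~\ref{tab:res}.

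In the first case $\lambda<2$. Then
\begin{equation}\label{eq:d1}
\frac{d_1}{U}\geq\int_0^{z_1}\frac{dz}{\sqrt{(1+z)^3+a_{\rm eq}(1+z)^4+2}}>0.4155 .
\end{equation}

In the other cases $\lambda\geq2$. Each $\tilde y$ used below is at most $2a^3+\bar y$, where $\bar y$ is the minimal history for the DEC. Inserting this in Eq.~\eqref{eq:Blow} gives
\begin{equation}\label{eq:E}
E\leq a_{\rm eq}\big(0.12+0.26\,a_c^{-1/2}\big).
\end{equation}
This is below $1.6\times10^{-4}$, $2.1\times10^{-4}$ and $4.7\times10^{-4}$ for $z_c\leq1.3$, $4$ and $30$, respectively.

For $1\leq z_c\leq4$ we use the NEC alone. We take $\tilde y=\frac12(a/a_c)^3$ for $a\leq a_c$, and $\tilde y=2a^3$ for $a_c<a\leq a_1$. The first integral in Eq.~\eqref{eq:Blow} is then
\begin{equation}\label{eq:I}
I(z_c)=\sqrt{a_1}\,F(2a_1^3)+\sqrt{a_c}\,\big[F(\tfrac12)-F(2a_c^3)\big],\qquad \sqrt{a_1}\,F(2a_1^3)=0.02565 .
\end{equation}
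Its derivative is $dI/dN_c=\sqrt{a_c}\,[\frac12F(\frac12)-h(2a_c^3)]$. So $I$ first rises and then falls with $z_c$, and its minimum on any interval lies at an end point. For $z_c=1$, $1.3$ and $4$, Eq.~\eqref{eq:F} gives $F(2a_c^3)=0.03255$, $0.02206$ and $0.00227$. Hence
\[
I(1)=0.04514,\qquad I(1.3)=0.05075,\qquad I(4)=0.05152 .
\]
Thus $B\geq0.0505$ on $[1.3,4]$. On $[1,1.3]$ we have $B\geq0.04498$. There Eq.~\eqref{eq:cusp} also gives $y(z_2)\geq\frac12(2/2.321)^3=0.3199$, so $b\geq0.1295$ and $B+b/3\geq0.0881$.

For $4\leq z_c\leq30$ we use the DEC. Put $a_s=1/5$. We take $\tilde y=\bar y$ for $a\leq a_s$, and $\tilde y=2a^3$ for $a_s<a\leq a_1$. With $s=\ln(a_s/a_c)$ the integral is
\begin{equation}\label{eq:J}
J(z_c)=\sqrt{a_1}\,F(2a_1^3)-\sqrt{a_s}\,F(2a_s^3)+\sqrt{a_c}\,\big[F(\tfrac12)+K(s)\big].
\end{equation}
Now $dJ/ds=\sqrt{a_c}\,\{e^{s/2}h(\frac12e^{-3s})-\frac12[F(\frac12)+K(s)]\}$. The expression in braces decreases with $s$, because $K$ increases and $d\ln h/d\ln y>1/6$ for $y\leq1/2$. Again the minimum lies at an end point. Since $J(4)=0.05152$ and $J(30)\geq0.05077$, we obtain $B\geq0.0503$.

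\begin{table}[ht]
\centering
\caption{Lower bounds implied by $q(z_c)\leq0$, compared with the data. The errors include the common dependence on $U$. Significances are rounded down.}
\label{tab:res}
\begin{tabular}{llllll}
\hline
Case & Condition & Statistic & Bound & Observed & Significance\\
\hline
$\lambda<2$ & NEC & $d_1/U$ & $0.4155$ & $0.39906\pm0.00305$ & $5.3\sigma$\\
$\lambda\geq2$, $z_c\in[1,1.3]$ & NEC & $B+b/3$ & $0.0881$ & $0.04767\pm0.00765$ & $5.2\sigma$\\
$\lambda\geq2$, $z_c\in[1.3,4]$ & NEC & $B$ & $0.0505$ & $0.02348\pm0.00521$ & $5.1\sigma$\\
$\lambda\geq2$, $z_c\in[4,30]$ & DEC & $B$ & $0.0503$ & $0.02348\pm0.00521$ & $5.1\sigma$\\
\hline
\end{tabular}
\end{table}

The hypothesis is the union of these cases, and we reject it only if every case is rejected. If it is true, one of the cases is true, so the probability of a false rejection is at most the largest of the four tail probabilities \citep{Berger82}. The scan over $z_c$ therefore needs no look-elsewhere correction. The cut $\lambda=2$, the weight $1/3$ and the end points are round values that we chose with the data in view.

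The rejection is caused by the accelerating instant and not by the energy conditions. For example, a cosmological constant with $\lambda=2.3$ gives $d_1/U=0.403$, $B=0.029$ and $b=0.081$, each within $1.3\sigma$ of the data. We draw the following results.

(a) If dark energy obeys the NEC, the Universe decelerated at every redshift in $[1,4]$, with a significance of $5.1\sigma$. This interval contains the whole period $1.037<z<1.944$ proposed by \citet{Yang25}.

(b) If dark energy obeys the DEC, the Universe decelerated at every redshift in $[1,30]$, with the same significance. This excludes the parameter region at $1\leq z<2.7$ that survived the growth test of \citet{Linder10}, together with every other history in the class.

(c) Allow phantom dark energy with $-3\leq w_{\rm x}\leq1$, and suppose that $w_{\rm t}\leq-1$ at some $z_c\in[1.3,1.53]$. Equation~\eqref{eq:yc} gives $y_c=\frac12$, and Eq.~\eqref{eq:cusp} gives
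\[
y(z_2)\geq\tfrac12\min\big\{(2.3/2.321)^9,\ (2.321/2.53)^3\big\}=0.3860 .
\]
So $b\geq0.1505$, which is $5.2\sigma$ above the value in Eq.~\eqref{eq:obs}. This result rests on $d_2$ alone among the BAO data, and so depends most on the effective redshift convention.

(d) The distance lost to an accelerating instant falls as $(1+z_c)^{-1/2}$, but the growth lost does not. Assume the DEC, the setting of Section 2.4, and $z_c\geq30$. Fix an observed redshift $z_{\rm o}\leq6$. Compare with the $\Lambda$CDM model that has the same matter density, the same initial amplitude and the same $H(z_{\rm o})$, and suppose that its $\Omega_\Lambda/\Omega_{\rm m0}\leq3$. We claim that
\begin{equation}\label{eq:ratio}
\delta(z_{\rm o})\leq0.852\,\delta_\Lambda(z_{\rm o}),\qquad \dot\delta(z_{\rm o})\leq0.852\,\dot\delta_\Lambda(z_{\rm o}).
\end{equation}
To see this, put $Z=\bar D'=g\bar P-\bar D$. On the branch $w_{\rm x}=1$, Eq.~\eqref{eq:sys} gives $(Z/g)'=-\frac52Z/g$, and $Z/g=-0.2260$ at $N_c$. At $a=4a_c$, where $\bar y=1/128$, we therefore have
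\[
\bar D\leq S+\tfrac25\times0.2261\times4^{-5/2}<0.8464,\qquad \bar P\leq\bar D/g<0.8497 .
\]
At that time the $\Lambda$CDM model has $y\leq3(4/31)^3$, so $D_\Lambda,P_\Lambda\geq1-5y/22>0.9985$ by Eq.~\eqref{eq:hyp}. From then until $z_{\rm o}$ the NEC gives $g\leq g_\Lambda$. Equation~\eqref{eq:comp} with $\mu=0.852$ now proves Eq.~\eqref{eq:ratio}, since $\delta=aD$ and $\dot\delta=H_{\rm m}a^{-1/2}P$.

With the Planck value $\sigma_8=0.811$, Eq.~\eqref{eq:ratio} corresponds to $\sigma_8\lesssim0.69$. The cross-correlation of galaxies with CMB lensing gives $\sigma_8=0.813\pm0.015$ \citep{Farren24}. We assign no significance to this gap, because that measurement assumes a $\Lambda$CDM background, and because we have neglected radiation, which is 3\% of the matter density at $z=100$.

(e) If $w_{\rm x}\leq1$ but has no lower limit, Eq.~\eqref{eq:L} shows that the growth amplitude is at most $e^{-L/5}$ once matter dominates again. A loss of 10\% thus limits the total accelerating time to $L\leq0.53$. The limit of $0.05$ e-folds found by \citet{Linder10} for step models does not carry over to this class. By Eqs.~\eqref{eq:sum} and \eqref{eq:episode}, a single episode with $\ell=0.3$ can leave $G\geq0.915$.

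\section{Conclusions and discussions}

We have replaced a mean value argument, which fixes the sign of $q$ at one unknown point, by bounds that hold at every point. For dark energy obeying the NEC, acoustic distances exclude any instant of acceleration in $1\leq z\leq4$ at more than $5\sigma$. Under the DEC the range extends to $z=30$. The $1.9\sigma$ hint of a second accelerated epoch can therefore be real only if dark energy is phantom. The $1.6\sigma$ hint of $w_{\rm t}<-1$ would require $w_{\rm x}$ to leave the interval $[-3,1]$. We have also proved a two-sided sum rule for linear growth, and from the same equations obtained the optimal factors $0.8436$ for one accelerating instant and $e^{-L/5}$ for $L$ accelerating e-folds.

These conclusions assume more than the purely kinematic tests of \citet{Yang25} and \citet{Herold26}. They need general relativity, spatial flatness, conserved pressureless matter and standard physics up to recombination. The significances assume Gaussian errors, and were obtained by linear propagation from published values. The growth bounds also need dark energy to be smooth, which fails for a scalar field oscillating fast enough to cluster like matter. The distance bounds do not need this.

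Three possibilities are not excluded here: oscillations too weak to change the sign of $q$, sign changes at $z<1$, and short phantom episodes of acceleration at higher redshift. The last of these is limited by Eqs.~\eqref{eq:S} and \eqref{eq:L}. Since the bounds do not depend on the data set, better values of $\omega_{\rm bc}$, of $D_{\rm M}/r_{\rm d}$ near $z=1$, and of the growth amplitude can be inserted in them directly.

\end{document}
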